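# Resonances determine radial potentials without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datchev and Hezari proved that, in odd dimensions, a smooth, nonnegative, strictly decreasing radial potential is determined by its semiclassical resonances. Using exact resonances, we remove monotonicity and smoothness and treat all dimensions. In even dimensions and in dimension one, every bounded, real, superexponentially decaying radial potential is determined up to translation, among all real potentials with such decay, by the resonances of $-h^2\Delta+V$ for $h$ in any interval. In odd dimensions $n\ge3$ the same holds for radial potentials of one sign, and for sign-changing ones that fill a ball, under an explicit generic condition.

## 1. Introduction

### Known results

Let $\mathcal D$ be the class of $V\in C^\infty(\mathbb R^n;[0,\infty))$ with bounded derivatives and with $V(x)\le Ce^{-c|x|^{1+\varepsilon}}$ for some $C,c,\varepsilon>0$. The best previous result I know of is the following.

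**Theorem (Datchev–Hezari [DH]).** *Let $n$ be odd and $V,V_0\in\mathcal D$. Suppose $V_0(x)=R(|x|)$, where $R'$ vanishes only at $0$ and where $R=0$. If the resonances of $-h^2\Delta+V$ and $-h^2\Delta+V_0$ agree up to $o(h^2)$, uniformly on compact sets, along a sequence $h_j\to0$, then $V$ is a translate of $V_0$.*

The even-dimensional case was stated as open in [DH2, §2.4]. Christiansen [C] later proved that in even dimensions the resonances of a $C_c^\infty$ potential determine its scattering determinant. This supplies the trace invariants used in [DH], but that argument still needs monotonicity.

Monotonicity is also assumed in the eigenvalue results [DHV, FHS], while normal-form results such as [Wei] need analyticity. Radial symmetry is detected without monotonicity in [GUW], for the different problem of small perturbations of a harmonic oscillator. In dimension one, [Z] treats even potentials within the class of even potentials, and [K] treats general potentials using additional data.

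### New results

Let $\mathcal V$ be the space of real $V$ with $e^{N|x|}V\in L^\infty(\mathbb R^n)$ for every $N$. Resonances are the poles of the continuation of $(-h^2\Delta+V-\lambda^2)^{-1}$ to $\mathbb C$ ($n$ odd) or to the logarithmic cover of $\mathbb C\setminus\{0\}$ ($n$ even). They are counted with multiplicity and include the poles given by eigenvalues.

For $n\ge3$, let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^n)$ in the norm $\|\nabla u\|_2$. Call a radial $V_0$ **nondegenerate** if there is no $g\in\mathbb R$ for which $(-\Delta+gV_0)u=0$ has, in $\dot H^1$, both a nonzero radial solution and a nonzero solution of the form $f(|x|)x_1$.

**Theorem 1.** *Let $n\ge1$ and $V,V_0\in\mathcal V$, with $V_0$ radial. If $n$ is even or $n=1$, make no further assumption on $V_0$. If $n\ge3$ is odd, assume one of the following:*

- **(a)** *$V_0$ does not change sign and is nondegenerate;*
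- **(b)** *$\{V_0\ne0\}$ is a ball up to a null set, and $V_0$ is nondegenerate;*
- **(c)** *$V_0$ is a monotone function of $|x|$, not necessarily strictly.*

*Suppose that $-h^2\Delta+V$ and $-h^2\Delta+V_0$ have the same nonzero resonances for all $h$ in a set $H\subset(0,\infty)$, and that one of the following holds:*

- **(H1)** *$H$ has positive Lebesgue measure;*
- **(H2)** *$H$ consists of distinct $h_j\to0$ with $\sum h_j^2=\infty$, and $V,V_0$ lie in $\mathcal D$ ($n$ odd) or in $C_c^\infty$ ($n$ even);*
- **(H3)** *$H$ is any infinite set, $n$ is odd, $V,V_0\in\mathcal D$, and $e^{\delta|\xi|}\hat V_0\in L^2$ for some $\delta>0$.*

*Then $V(x)=V_0(x-x_0)$ a.e. for some $x_0\in\mathbb R^n$.*

**Theorem 2 (bound states suffice for wells).** *Let $V,V_0\in\mathcal V$ be nonpositive, with $V_0$ radial. If $n\ge3$ is odd, assume that $V_0$ is nondegenerate or monotone. If the two operators have the same negative eigenvalues, with multiplicity, for all sufficiently small $h$, then $V$ is a translate of $V_0$.*

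**Proposition 3 (nondegeneracy is generic).** *Let $n\ge3$ and let $\mathbb B$ be a closed ball centred at $0$. For every radial $V_0\in\mathcal V$, the potential $V_0+t\mathbf 1_{\mathbb B}$ is nondegenerate for all but countably many $t\in\mathbb R$. Nondegenerate potentials are also residual in the space of smooth radial potentials supported in $\mathbb B$, and in its nonnegative cone.*

### Comparison with [DH]

Theorem 1 covers every potential treated in [DH]. It adds non-monotone, discontinuous and sign-changing potentials, slower decay, and even dimensions. Under (H1), nothing is assumed about the competitor beyond $V\in\mathcal V$.

The data are stronger than in [DH]: we use exact resonances and, except under (H3), more values of $h$. The trace invariants used in [DH] cannot determine non-monotone potentials in general, even if they are known to all orders. Indeed, take nonzero smooth radial $U,W$ supported in $\{2<|x|<3\}$ and $\{|x|<1\}$ respectively. The invariants are integrals of local expressions in the potential, so they are the same for all $U+W(\cdot-y)$ with $|y|<1$. Compare [GH, W].

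I do not know whether the extra assumptions in odd dimensions $n\ge3$ can be dropped.

The proof first recovers a Fredholm determinant as a function of both coupling and energy (§3). This gives the spherical means of $|\hat V|^2$. Among potentials with these means, $\pm V_0$ are the only minimizers of $\int|\nabla\hat V|^2|\xi|^{-2}d\xi$ (§4). The main step is to recover this integral, for a suitable translate of $V$, from the low-energy behaviour of the determinant (§§5–6).

## 2. The determinant

We write $\langle f,f'\rangle=\int ff'$, which is bilinear, and $\hat V(\xi)=\int e^{-ix\cdot\xi}V\,dx$. The measure $d\omega$ is the normalized measure on $S^{n-1}$, which has two points if $n=1$. A superscript $0$ marks objects built from $V_0$. For Schatten classes $\mathcal S_p$ and regularized determinants $\det_p$, see [S].

Put
$$J_\kappa(x)=\int e^{\kappa\omega\cdot x}d\omega .$$
This is a power series in $\kappa^2|x|^2$ with positive coefficients. By the series expansions of the Bessel functions, the convolution kernel of $(-\Delta+\kappa^2)^{-1}$, $\kappa>0$, is
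$$F_\kappa+\beta(\kappa)J_\kappa,\qquad 
\beta(\kappa)=\begin{cases}c_n\kappa^{n-2},&n\text{ odd},\\ c_n\kappa^{n-2}\log\kappa,&n\text{ even},\end{cases}$$
where $c_n\ne0$ and $F_\kappa=G+\kappa^2G_1+\cdots$ is even and entire in $\kappa$. Here $G$ is the usual fundamental solution of $-\Delta$, up to an additive constant if $n=2$. Thus, for $f\in\mathcal V$,
$$\langle f,Gf\rangle=(2\pi)^{-n}\int|\hat f|^2|\xi|^{-2}d\xi\qquad\text{if $n\ge3$ or $\textstyle\int f=0$.}\tag{1}$$

For $V\in\mathcal V$ put $b=|V|^{1/2}$, $a=(\operatorname{sgn}V)b$, and
$$A(\kappa)=aF_\kappa b,\qquad B(\kappa)=aJ_\kappa b,\qquad K(\kappa)=A(\kappa)+\beta(\kappa)B(\kappa).$$
The kernels grow at most exponentially, and $b$ decays faster than any exponential. Together with elliptic regularity, this shows that $A$ is an even entire family in $\mathcal S_n$. The family $B$ is even and entire in $\mathcal S_1$, because $B=XX'$ with the Hilbert–Schmidt operators
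$$Xf=a\int e^{\kappa\omega\cdot x}f(\omega)\,d\omega,\qquad (X'u)(\omega)=\langle be^{-\kappa\omega\cdot x},u\rangle .$$

Define
$$D(g,\kappa)=\det\nolimits_n(I+gK(\kappa)).$$
This is an entire function of $(g,\log\kappa)$, and it is unchanged when $V$ is translated. We use the standard characterization of resonances (see [F] and [DZ, Ch. 3 and App. C]): the nonzero resonances of $-h^2\Delta+V$ are the points $\lambda=ih\kappa$ with $D(h^{-2},\kappa)=0$, and the multiplicity is the order of the zero.

By the product formula for $\det_n$, the Taylor series of $\log D$ in $g$, and analytic continuation, the following statements are equivalent:

- $D\equiv D^0$;
- for all large real $\kappa$, $K(\kappa)$ and $K^0(\kappa)$ have the same nonzero eigenvalues with algebraic multiplicity;
- for all large real $\kappa$ and all $m\ge n$, $\operatorname{tr}K(\kappa)^m=\operatorname{tr}K^0(\kappa)^m$.

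### Low-energy quantities

For small $g,\kappa$ and functions $f,f'$ of at most exponential growth, set
$$T_\kappa(f,f')=g\langle bf,(I+gA(\kappa))^{-1}af'\rangle .$$
The Neumann series shows that this form is symmetric. Writing $T$ for its value at $\kappa=0$, we have
$$T(f,f')=g\int Vff'-g^2\langle Vf,G(Vf')\rangle+O(g^3).\tag{2}$$

Let $C(g,\kappa)=gX'(I+gA)^{-1}X$. This is the trace class operator on $L^2(S^{n-1})$ with kernel $T_\kappa(e^{-\kappa\omega\cdot x},e^{\kappa\omega'\cdot x})$. It has the same nonzero eigenvalues as $g(I+gA)^{-1}B$, so each $\operatorname{tr}C^j$ is even in $\kappa$. For $\zeta\in\mathbb C$,
$$\det\nolimits_n(I+gA+g\zeta B)=\det\nolimits_n(I+gA)\,\det(I+\zeta C)\,\exp\sum_{m=1}^{n-1}\frac{(-g)^m}{m}\operatorname{tr}\big[(A+\zeta B)^m-A^m\big].\tag{3}$$
This is immediate for finite rank operators and follows in general by approximation.

### Path integrals

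Let $w_s$, $0\le s\le1$, be the Brownian bridge from $0$ to $0$ for the generator $\Delta$. Put
$$Y_t(x)=\int_0^1V(x+\sqrt t\,w_s)\,ds,\qquad M_m(t)=\int\mathbb E\,[Y_t(x)^m]\,dx\quad(m\ge1).$$
Then $|Y_t|\le\|V\|_\infty$ and $\int\mathbb E|Y_t|\,dx\le\|V\|_1$. Since translations are continuous in $L^1$, each $M_m$ is bounded and continuous on $[0,\infty)$.

The Feynman–Kac formula gives
$$Z(t,g):=\operatorname{tr}\big(e^{t(\Delta-gV)}-e^{t\Delta}\big)=(4\pi t)^{-n/2}\int\mathbb E\,[e^{-gtY_t}-1]\,dx=(4\pi t)^{-n/2}\sum_{m\ge1}\frac{(-gt)^m}{m!}M_m(t).\tag{4}$$
Moreover, for $m\ge n$ and $\kappa>0$,
$$\operatorname{tr}K(\kappa)^m=\frac{(4\pi)^{-n/2}}{(m-1)!}\int_0^\infty e^{-\kappa^2t}\,t^{m-1-n/2}M_m(t)\,dt.\tag{5}$$

To prove (5), write $K(\kappa)=\int_0^\infty e^{-\kappa^2t}ae^{t\Delta}b\,dt$. The integral converges in $\mathcal S_n$, because interpolation between the trace and operator norms gives $\|ae^{t\Delta}b\|_{\mathcal S_n}\le Ct^{-1/2}$. By the Markov property and cyclic symmetry,
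$$(4\pi t)^{-n/2}t^mM_m(t)=m!\,\frac tm\int_{t_1+\dots+t_m=t}\operatorname{tr}\prod_{i=1}^m(ae^{t_i\Delta}b)\;dt_1\cdots dt_{m-1},$$
where all $t_i>0$. Integrating against $e^{-\kappa^2t}dt/t$ gives (5).

## 3. The data determine the determinant

**Proposition 4.** *Under the hypotheses of Theorem 1 or Theorem 2, $D\equiv D^0$.*

The proof does not use radial symmetry.

**Proof under (H1).** Use the coordinates $(g,z)\in\mathbb C^2$, where $\kappa=e^z$. Since $\|K(\kappa)\|\le\|V\|_\infty\kappa^{-2}$ for $\kappa>0$, for each $R$ there is a real $z_0$ such that $DD^0$ has no zero on $\{|g|<R\}\times\{z_0\}$. In particular, the zero set of $DD^0$ contains no line $\{g=\text{const}\}$.

Let $\Gamma$ be an irreducible component of this zero set, and let $\Gamma_g=\{z:(g,z)\in\Gamma\}$. We claim that $\Gamma_g\neq\emptyset$ for almost every real $g$. This is a classical fact of Julia–Tsuji type, and we include the proof.

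On $|g|<R$ put
$$u(g)=-\log\operatorname{dist}(z_0,\Gamma_g)\in[-\infty,\infty).$$
This function is upper semicontinuous because $\Gamma$ is closed. Suppose $u(g_1)>-\infty$, and let $z_1\in\Gamma_{g_1}$ be nearest to $z_0$. Near $(g_1,z_1)$, the curve $\Gamma$ is given by the roots $\zeta_1(g),\dots,\zeta_d(g)$ of a Weierstrass polynomial. Hence
$$u(g)\ge-\frac1d\log\Big|\prod_j(\zeta_j(g)-z_0)\Big|,$$
with equality at $g_1$. The right side is harmonic near $g_1$, so $u$ has the local sub-mean-value property. Thus $u$ is subharmonic. For large $R$ it is not identically $-\infty$, so $\{u=-\infty\}$ is polar and meets $\mathbb R$ in a null set. This proves the claim.

It follows that $\Gamma$ has uncountably many points with $g=h^{-2}$, $h\in H$. At all but countably many points of $\Gamma$, the zero set of $DD^0$ is locally the graph of a holomorphic function of $g$. At such a point, the order of vanishing of $D$ in $z$ equals the multiplicity of $\Gamma$ in the divisor of $D$, and likewise for $D^0$. By hypothesis these two multiplicities agree.

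So $D/D^0$ is entire and has no zeros. For each $\kappa$, the two determinants therefore have the same zeros in $g$, which means that $K(\kappa)$ and $K^0(\kappa)$ have the same nonzero eigenvalues. ∎

For (H2) and (H3) we need the following consequence of known results:
$$\text{for }g=h^{-2},\ h\in H,\qquad (Z-Z^0)(t,g)\text{ is a polynomial in }t^{-1/2}\text{ of degree at most }n.\tag{6}$$

For $n$ odd and $V\in\mathcal D$, the Poisson formula ([SZ], as quoted in [DH, (1.3)]) states that
$$2\operatorname{tr}\big(\cos s\sqrt{-\Delta+gV}-\cos s\sqrt{-\Delta}\big)=\sum e^{-i|s|\lambda}\qquad(s\ne0),$$
with the sum over the resonances of $-\Delta+gV$. The two wave traces therefore differ by a constant plus a distribution supported at $s=0$. Pairing with $(4\pi t)^{-1/2}e^{-s^2/4t}$ gives a polynomial in $t^{-1/2}$. Its degree is bounded by (4).

For $n$ even, Christiansen [C, Theorem 1.4 and §3] proves that real $C_c^\infty$ potentials with the same nonzero resonances have the same scattering determinant. By the Birman–Krein formula [C, §2], $Z-Z^0$ is then constant in $t$.

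**Proof under (H2).** Fix distinct $t_0,\dots,t_{n+1}>0$. Let $\Phi(g)$ be the divided difference of order $n+1$ of $(Z-Z^0)(t,g)$ at these points, taken in the variable $t^{-1/2}$. By (4), $\Phi$ is entire and
$$|\Phi(g)|\le C|g|e^{C\operatorname{Re}g}\qquad(\operatorname{Re}g\ge0).$$
So $e^{-Cg}\Phi(g)/(1+g)$ is bounded in the right half-plane. By (6) it vanishes at the points $h_j^{-2}$. These violate the Blaschke condition, because $\sum h_j^2=\infty$. Hence $\Phi\equiv0$.

Taking Taylor coefficients in $g$, we see that each $t^{m-n/2}(M_m-M_m^0)(t)$ is a polynomial in $t^{-1/2}$. For $m\ge n$ it tends to $0$ as $t\to0$, so it vanishes. Now apply (5). ∎

**Proof under (H3).** Potentials in $\mathcal D$ are Schwartz functions, by interpolation. Fourier inversion gives
$$M_m(t)=(2\pi)^{-n(m-1)}\int_{[0,1]^m}\int\prod_{i=1}^m\hat V(\xi_i)\,e^{-tq}\,d\xi_1\cdots d\xi_{m-1}\,ds,\tag{7}$$
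where $\xi_m=-\sum_{i<m}\xi_i$ and $q=\frac12\operatorname{Var}\big(\sum\xi_i\cdot w_{s_i}\big)$. Note that $\sqrt q\le2\sum_{i<m}|\xi_i|$.

Thus $M_m$ is smooth up to $t=0$. By (4), the coefficient of $t^k$ in the expansion of $t^{n/2}(Z-Z^0)$ at $t=0$ is a polynomial in $g$. For $k>n/2$ it has infinitely many zeros, by (6). Hence
$$\partial_t^j(M_m-M_m^0)(0)=0\qquad\text{whenever }m+j>n/2.$$
For $m=2$ this says that $\int|\xi|^{2j}|\hat V|^2=\int|\xi|^{2j}|\hat V_0|^2$ for all large $j$. Summing the series of $\cosh(2\delta|\xi|)$ gives $e^{\delta|\xi|}\hat V\in L^2$.

Now let $m\ge n$. By (7), $(M_m-M_m^0)(t)=\int_{[0,\infty)} e^{-tq}d\sigma(q)$ for a complex measure $\sigma$ with $\int e^{\delta'\sqrt q}d|\sigma|<\infty$ for some $\delta'>0$. All moments of $\sigma$ vanish. So $\int\cos(z\sqrt q)\,d\sigma$, which is holomorphic in a strip, vanishes identically. Hence $\sigma=0$, and we apply (5). ∎

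**Proof under the hypotheses of Theorem 2.** Suppose the eigenvalues agree for $h<h_0$. For large real $\kappa$, both $K(\kappa)$ and $K^0(\kappa)$ are self-adjoint with spectrum in $(-h_0^2,0]$. By the Birman–Schwinger principle, the multiplicity of $-h^2$ as an eigenvalue of $K(\kappa)$ equals that of $-h^2\kappa^2$ as an eigenvalue of $-h^2\Delta+V$. So the nonzero eigenvalues of $K(\kappa)$ and $K^0(\kappa)$ agree. ∎

In §§4–6 we assume that $D\equiv D^0$ and that $V_0$ is radial.

## 4. A rigidity lemma

**Lemma 5.** *For every Borel set $S\subset\mathbb R\setminus\{0\}$, the sets $V^{-1}(S)$ and $V_0^{-1}(S)$ have the same measure. Moreover,*
$$\int|\hat V(\rho\omega)|^2d\omega=\hat V_0(\rho)^2\qquad(\rho\ge0).\tag{8}$$

*Proof.* By (5) and uniqueness of Laplace transforms, $M_m=M_m^0$ for $m\ge n$. Let $\nu_t$ be the image of $dx\otimes\mathbb P$ under $Y_t$, restricted to $\mathbb R\setminus\{0\}$. The finite, compactly supported signed measures $y^n\,d\nu_t(y)$ and $y^n\,d\nu_t^0(y)$ have the same moments. Hence $\nu_t=\nu_t^0$. The case $t=0$ is the first assertion.

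It also follows that $M_2=M_2^0$. The covariance of the bridge gives
$$M_2(t)=(2\pi)^{-n}\int|\hat V(\xi)|^2\int_0^1e^{-ts(1-s)|\xi|^2}ds\,d\xi .$$
Thus, for $0<\operatorname{Re}z<\frac12$,
$$\int_0^\infty t^{z-1}M_2(t)\,dt=(2\pi)^{-n}\frac{\Gamma(z)\Gamma(1-z)^2}{\Gamma(2-2z)}\int|\xi|^{-2z}|\hat V(\xi)|^2d\xi .$$
The Gamma factors do not vanish, so uniqueness of Mellin transforms gives (8). ∎

In particular $\int V=\int V_0$, and $V_0=0$ forces $V=0$. From now on $V_0\ne0$. Define
$$Q(V)=(2\pi)^{-n}\int\frac{|\nabla\hat V(\xi)|^2}{|\xi|^2}\,d\xi .$$
This depends on the choice of origin. We have $Q(V_0)<\infty$, since $\nabla\hat V_0(0)=0$. By (1),
$$Q(V)=\sum_i\langle Vx_i,G(Vx_i)\rangle\qquad\text{if $n\ge3$ or $\textstyle\int xV=0$.}\tag{9}$$

**Lemma 6.** *If (8) holds and $Q(V)=Q(V_0)$, then $V=\pm V_0$.*

*Proof.* This is the equality case of an inequality of diamagnetic type. Put $f(\rho)=\hat V(\rho\,\cdot)\in L^2(S^{n-1})$. Off the discrete zero set of the real analytic function $\hat V_0(\rho)$, (8) lets us write $f=\hat V_0\,e$ with $\|e(\rho)\|=1$. Since $\operatorname{Re}(e,e')=0$,
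$$\int|\nabla\hat V(\rho\omega)|^2d\omega=\hat V_0'(\rho)^2+\hat V_0(\rho)^2\big(\|e'(\rho)\|^2+\rho^{-2}\|\nabla_\omega e(\rho)\|^2\big).$$
The last term is absent if $n=1$. Integrate against $\rho^{n-3}d\rho$. The equality $Q(V)=Q(V_0)$ forces $e'=0$ and $\nabla_\omega e=0$.

Hence $\hat V=c\hat V_0$ on some open set, with $|c|=1$. By analyticity this holds everywhere. Both potentials are real, so $c=\pm1$. ∎

To exclude the minus sign we will use the following fact:
$$\int V_0J_\kappa^2\,dx\quad\text{does not vanish identically in }\kappa.\tag{10}$$
Indeed, $J_\kappa^2$ is a series in $\kappa^2|x|^2$ with positive coefficients. If the integral vanished identically, all the moments $\int V_0|x|^{2k}$ would vanish, and so would $\hat V_0$.

## 5. Even dimensions and dimension one

**Lemma 7.** *If $n$ is even or $n=1$, then for small $g$ and small $\kappa>0$ the operators $C(g,\kappa)$ and $C^0(g,\kappa)$ have the same nonzero eigenvalues, with algebraic multiplicity.*

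*Proof.* Let $n$ be even. We compare different sheets, in the spirit of [CH]. Replacing $\log\kappa$ by $\log\kappa+i\pi j$, $j\in\mathbb Z$, leaves $A$ and $B$ unchanged and adds $i\pi jc_n\kappa^{n-2}$ to $\beta$. So, for $m\ge n$, the polynomials
$$\operatorname{tr}(A+\zeta B)^m\quad\text{and}\quad\operatorname{tr}(A^0+\zeta B^0)^m$$
agree at infinitely many $\zeta$, and hence identically. The left side of (3) is therefore the same for $V$ and $V_0$, for every $\zeta$. Consequently $\det(I+\zeta C)$ and $\det(I+\zeta C^0)$ have the same zeros with the same orders.

Let $n=1$. Then $F_\kappa(x)=-\sinh(\kappa|x|)/2\kappa$, $\beta=1/2\kappa$, and $C$ is a $2\times2$ matrix. With $d=\det(I+gA)$, formula (3) reads
$$D=d\Big(1+\frac{\operatorname{tr}C}{2\kappa}+\frac{\det C}{4\kappa^2}\Big).$$
Let $\Sigma$ be multiplication by $\omega$ on $L^2(\{\pm1\})$. The operator $A+X\Sigma X'/2\kappa$ has kernel
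$$a(x)\,\frac{\sinh\kappa(x-y)-\sinh\kappa|x-y|}{2\kappa}\,b(y).$$
It is a trace class Volterra operator, so its Fredholm determinant is identically $1$. The symmetry of $T_\kappa$ gives $\operatorname{tr}(C\Sigma)=0$. Hence
$$1=d\det\Big(I+\frac{C\Sigma}{2\kappa}\Big)=d\Big(1-\frac{\det C}{4\kappa^2}\Big).$$
The even part of $D$ in $\kappa$ is therefore $2d-1$, and the odd part is $d\operatorname{tr}C/2\kappa$. Since $d\neq0$ for small $g$, the function $D$ determines $d$, $\operatorname{tr}C$ and $\det C$. ∎

**Proof of Theorems 1 and 2 for $n$ even or $n=1$.** Put $\tau(g)=T(1,1)=\operatorname{tr}C(g,0)$. Lemma 7 and Lidskii's theorem give $\tau=\tau^0$.

If $k$ is the kernel of $C$, then
$$(\operatorname{tr}C)^2-\operatorname{tr}C^2=\iint\big[k(\omega,\omega)k(\omega',\omega')-k(\omega,\omega')k(\omega',\omega)\big]\,d\omega\,d\omega'.$$
The integrand is a $2\times2$ determinant. Subtract its first row from the second, and its first column from the second. With $\eta=\omega'-\omega$, it becomes
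$$-\kappa^2\big[T(1,1)\,T(\eta\cdot x,\eta\cdot x)-T(1,\eta\cdot x)^2\big]+O(\kappa^3).$$
Now $\iint\eta_i\eta_j\,d\omega\,d\omega'=2\delta_{ij}/n$, and $T^0(1,x_i)=0$ by parity. Comparing the coefficients of $\kappa^2$ for the two potentials gives
$$\tau(g)\sum_i\big[T(x_i,x_i)-T^0(x_i,x_i)\big]=\sum_iT(1,x_i)^2 .\tag{11}$$
This holds for every translate of $V$. We choose the translate as follows.

- If $\int V\ne0$, arrange that $\int xV=0$. By (2), $\tau$ has a simple zero at $g=0$, and $T(1,x_i)=O(g^2)$.
- If $\int V=0$, then $\hat V_0(\rho)=O(\rho^2)$, so (8) gives $\int xV=0$ for every translate. By (1), $\langle V,GV\rangle>0$. Translating by $y$ adds $y_i\langle V,GV\rangle$ to $\langle V,G(Vx_i)\rangle$, so we can arrange that $\langle V,G(Vx_i)\rangle=0$ for all $i$. Then $\tau$ has a zero of order exactly two, and $T(1,x_i)=O(g^3)$.

In both cases (11) gives
$$\sum_i\big[T(x_i,x_i)-T^0(x_i,x_i)\big]=O(g^3).$$
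By (2) and (9), the coefficient of $g^2$ yields $Q(V)=Q(V_0)$. Lemma 6 gives $V=\pm V_0$.

Suppose $V=-V_0$, so that $C(g,\kappa)=C^0(-g,\kappa)$. By $O(n)$-invariance, the constant function is an eigenfunction of $C^0(g,\kappa)$, with eigenvalue
$$\theta(g,\kappa)=T^0_\kappa(J_\kappa,J_\kappa)=g\int V_0J_\kappa^2+O(g^2).$$
Fix a small $g\ne0$. As $\kappa\to0$, the operator $C^0(g,\kappa)$ tends to a rank one operator with eigenvalue $\tau(g)\neq0$. So $\theta(g,\kappa)$ is its unique eigenvalue of largest modulus when $\kappa$ is small. The same applies with $-g$ in place of $g$.

By Lemma 7 and analyticity, $\theta(g,\kappa)=\theta(-g,\kappa)$ near $(0,0)$. This contradicts (10). Hence $V=V_0$. ∎

## 6. Odd dimensions $n\ge3$

Changing the sign of both potentials preserves the identity $D\equiv D^0$. So in cases (a) and (c) we may assume $V_0\ge0$, and then $V\ge0$ by Lemma 5.

### Case (c)

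By Lemma 5, $V_0$ is the symmetric decreasing rearrangement of $V$. By (8), the integral $\iint V(x)e^{-|x-y|^2}V(y)\,dx\,dy$ is the same for $V$ and $V_0$. Lieb's strict form of the Riesz rearrangement inequality [LL, Theorem 3.9] says that, for a strictly decreasing radial kernel, this happens only if $V$ is a translate of its rearrangement. ∎

### Spectral weights at zero energy

Give $\dot H^1$ the inner product $(u,u')=\int\nabla u\cdot\nabla u'$. The operator $Lu=G(Vu)$ satisfies $(Lu,u')=\int Vuu'$, and it is compact and self-adjoint. Let $P_\mu$ be the orthogonal projection onto $\ker(L-\mu)$.

For a real polynomial $f$ put $\phi_f=G(Vf)$. Then $\phi_f\perp\ker L$, because $Lu=0$ means $Vu=0$. The Neumann series gives
$$(I+gA(0))^{-1}af=af-g\,a(I+gL)^{-1}\phi_f .\tag{12}$$
Hence
$$T(f,f)=g\int Vf^2-g^2\sum_{\mu\ne0}\frac{\|P_\mu\phi_f\|^2}{1+g\mu}.\tag{13}$$
Both expressions extend meromorphically to $g\in\mathbb C$. For $\mu\ne0$ define
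$$\alpha(\mu)=\|P_\mu\phi_1\|^2,\qquad\gamma(\mu)=\sum_i\|P_\mu\phi_{x_i}\|^2 .$$
By (9), $Q(V)=\sum_\mu\gamma(\mu)$.

**Lemma 8.** *We have $\alpha=\alpha^0$. If $V_0$ is nondegenerate, then $\gamma(\mu)\ge\gamma^0(\mu)$ for all $\mu\neq0$. Both statements hold for every translate of $V$.*

*Proof.* For small $g$ and $\kappa$, take logarithms in (3) with $\zeta=c_n\kappa^{n-2}$. The factor $\det_n(I+gA)$ is even in $\kappa$. So, modulo a polynomial in $g$ of degree less than $n$, the odd part of $\log D$ in $\kappa$ is
$$\sum_{j\text{ odd}}\frac{c_n^j}{j}\,\kappa^{j(n-2)}\operatorname{tr}C(g,\kappa)^j .\tag{14}$$

The coefficient of $\kappa^{n-2}$ in (14) is $c_nT(1,1)$. Thus $T(1,1)-T^0(1,1)$ is a polynomial in $g$. Comparing poles in (13) gives $\alpha=\alpha^0$. Since $\int V=\int V_0$, (13) then gives $T(1,1)=T^0(1,1)$.

Let $\Lambda(g)$ be the coefficient of $\kappa^2$ in $\operatorname{tr}C$. The coefficient of $\kappa^n$ in (14) is $c_n\Lambda(g)$, plus $c_3^3T(1,1)^3/3$ if $n=3$. Hence $\Lambda-\Lambda^0$ is a polynomial.

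Put $\psi_g=(I+gA(0))^{-1}a$. Expanding $\operatorname{tr}C=\int T_\kappa(e^{-\kappa\omega\cdot x},e^{\kappa\omega\cdot x})\,d\omega$ in $\kappa$ gives
$$\Lambda(g)=-g^2\langle b\psi_g,G_1b\psi_g\rangle+\frac gn\langle b|x|^2,\psi_g\rangle-\frac1n\sum_iT(x_i,x_i).\tag{15}$$

Suppose $\alpha^0(\mu)=0$, so that $\alpha(\mu)=0$ too. By (12) with $f=1$, both $\psi_g$ and $\psi_g^0$ are holomorphic at $g=-1/\mu$. So only the last term of (15) can have a pole there. Comparing residues by means of (13) gives $\gamma(\mu)=\gamma^0(\mu)$.

Suppose instead that $\alpha^0(\mu)\ne0$. Then $P^0_\mu\phi^0_1$ is a nonzero radial solution of $(-\Delta-\mu^{-1}V_0)u=0$. Each $P^0_\mu\phi^0_{x_i}$ is a solution of the form $f(|x|)x_i$, so it vanishes by nondegeneracy. Thus $\gamma^0(\mu)=0\le\gamma(\mu)$. ∎

In each of the remaining cases, a sum rule turns this inequality into an equality.

### Case (a)

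Here $V\ge0$. Let $S:\dot H^1\to L^2$ be the map $Su=bu$. Then $L=S^*S$ and $\phi_f=S^*(bf)$. Since $bf$ lies in the closure of the range of $S$, Parseval's identity gives $\sum_\mu\mu^{-1}\|P_\mu\phi_f\|^2=\int Vf^2$. In particular,
$$\sum_{\mu>0}\frac{\gamma(\mu)}\mu=\int|x|^2V .\tag{16}$$

Translate $V$ so that $\int xV=0$. Then
$$\int|\hat V(\rho\omega)|^2d\omega=\Big(\int V\Big)^2-\frac{\rho^2}n\int V\int|x|^2V+O(\rho^4).$$
By (8), $\int|x|^2V=\int|x|^2V_0$. Lemma 8 and (16) now force $\gamma=\gamma^0$, so $Q(V)=Q(V_0)$. Lemma 6 gives $V=V_0$, since both are nonnegative. ∎

### Case (b)

Let $\Omega=\{V\ne0\}$, and let $\mathbb B$ be the ball, of radius $R$ and centred at $0$, that agrees a.e. with $\{V_0\ne0\}$. By Lemma 5, $|\Omega|=|\mathbb B|$.

The equation $Lu=\phi_f$ says exactly that $u=f$ a.e. on $\Omega$. So the spectral theorem gives
$$\sum_{\mu\ne0}\frac{\|P_\mu\phi_f\|^2}{\mu^2}=\mathcal E_\Omega(f):=\min\Big\{\int|\nabla u|^2:\ u\in\dot H^1,\ u=f\text{ a.e. on }\Omega\Big\},\tag{17}$$
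with $\min\emptyset=\infty$. Since $\alpha=\alpha^0$, we have $\mathcal E_\Omega(1)=\mathcal E_{\mathbb B}(1)$.

This is the equality case of the Poincaré–Szegő isocapacitary inequality, and it forces $\Omega$ to be a ball. In detail, let $u$ be the minimizer for $\mathcal E_\Omega(1)$. By truncation, $0\le u\le1$. Its symmetric decreasing rearrangement $u^*$ equals $1$ on $\mathbb B$, so
$$\mathcal E_{\mathbb B}(1)\le\int|\nabla u^*|^2\le\int|\nabla u|^2=\mathcal E_{\mathbb B}(1).$$
Hence $u^*=\min\{1,(R/|x|)^{n-2}\}$, and equality holds in the Pólya–Szegő inequality. Equality implies that almost every superlevel set $\{u>s\}$, $0<s<1$, is a ball up to a null set [BZ]. Letting $s\uparrow1$ shows that $\{u=1\}$ is a ball of radius $R$ up to a null set. It contains $\Omega$ a.e. and has the same measure.

Translate $V$ so that $\Omega=\mathbb B$ a.e. Applying (17) with $f=x_i$ gives
$$\sum_\mu\mu^{-2}\gamma(\mu)=\sum_\mu\mu^{-2}\gamma^0(\mu)<\infty .$$
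By Lemma 8, $\gamma=\gamma^0$. So $Q(V)=Q(V_0)$, and $V=\pm V_0$ by Lemma 6.

It remains to exclude $V=-V_0$. In that case the spectrum of $K^0(\kappa)$ is symmetric about $0$ for every $\kappa>0$.

For $\kappa\ge0$, restrict $K^0(\kappa)$ to the radial multiples of a fixed spherical harmonic of degree $\ell$. Its nonzero eigenvalues there are those of the self-adjoint operator $(-\Delta+\kappa^2)^{-1/2}V_0(-\Delta+\kappa^2)^{-1/2}$. They are simple, because the radial equation has a one-dimensional space of solutions regular at $0$. The number of eigenvalues of each sign is zero or infinite, independently of $\kappa$. They therefore form countably many real analytic branches $\mu(\kappa)$ on $[0,\infty)$.

Recall that $K^0=A^0+c_n\kappa^{n-2}B^0$, with $A^0$ and $B^0$ even in $\kappa$. By first order perturbation theory, the coefficient of the odd power $\kappa^{n-2}$ in $\mu(\kappa)$ is
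$$c_n\Big(\int V_0u\Big)^2\Big/\int V_0u^2,\qquad\text{where }L^0u=\mu(0)u .$$
This vanishes for $\ell\ge1$. It is nonzero for $\ell=0$: otherwise $u=\mu(0)^{-1}G(V_0u)$ would vanish outside $\mathbb B$ by Newton's theorem, and hence everywhere by uniqueness for the radial equation.

Let $\mu(\kappa)$ be a branch with $\ell=0$. By the symmetry of the spectrum, $-\mu(\kappa)$ agrees with some branch for uncountably many $\kappa$, and hence identically. By the previous paragraph, that branch also has $\ell=0$. So the trace of $K^0(\kappa)$ on radial functions vanishes. In terms of the modified Bessel functions of order $\nu=n/2-1$, this says
$$\int_0^RV_0(r)\,\mathrm I_\nu(\kappa r)\,\mathrm K_\nu(\kappa r)\,r\,dr=0 .$$

Now $\mathrm I_\nu\mathrm K_\nu=\frac{\pi}{2\sin\nu\pi}(\mathrm I_\nu\mathrm I_{-\nu}-\mathrm I_\nu^2)$. The first product is even and entire, while $\mathrm I_\nu(\kappa r)^2$ is a nonzero multiple of $(\kappa r)^{n-2}J_\kappa^2$, which is odd in $\kappa$. Taking the odd part gives $\int V_0J_\kappa^2\,dx\equiv0$, contradicting (10). Hence $V=V_0$.

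This completes the proofs of Theorems 1 and 2. ∎

## 7. Proof of Proposition 3

For radial $W\in\mathcal V$, consider $u\mapsto G(Wu)$ on the radial functions in $\dot H^1$ ($\ell=0$) and on the functions $f(|x|)x_1$ ($\ell=1$). Degeneracy means that these two restrictions have a common nonzero eigenvalue. It suffices to treat positive eigenvalues, since negative ones are handled by changing the sign of the potential.

If $W>0$ on a set of positive measure, each restriction has infinitely many positive eigenvalues, all simple. Let $\mu_{\ell,k}(W)$ be the $k$-th largest, and set $\mu_{\ell,k}(W)=0$ if $W\le0$. By min–max and the Sobolev inequality, $\mu_{\ell,k}$ is continuous in the $L^{n/2}$ norm.

Let $R$ be the radius of $\mathbb B$. Matching the interior Bessel solution with the decaying harmonic function outside shows that the numbers $R\,\mu_{\ell,k}(\mathbf 1_{\mathbb B})^{-1/2}$ are the positive zeros of the Bessel function of the first kind of order $\ell+n/2-2$. Bessel functions whose orders differ by one have no common positive zero. So $\mathbf 1_{\mathbb B}$ is nondegenerate.

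Fix $k,k'$, and let $W\ge0$ satisfy $\mu_{0,k}(W)\ne\mu_{1,k'}(W)$. The set of $t$ for which $V_0+tW$ is positive on a set of positive measure is an open interval, unbounded above. On this interval the function
$$\mu_{0,k}(V_0+tW)-\mu_{1,k'}(V_0+tW)$$
is real analytic, because the eigenvalues are simple. After division by $t$ it has a nonzero limit as $t\to\infty$. So it has only countably many zeros. Taking $W=\mathbf 1_{\mathbb B}$ and the union over $k,k'$ proves the first assertion.

For the second assertion, continuity lets us choose such a $W$ smooth and supported in $\mathbb B$, depending on $k,k'$. Perturbing by $tW$ with small $t>0$ shows that each closed set $\{\mu_{0,k}=\mu_{1,k'}\ge1/N\}$ has empty interior, both in the space of smooth radial potentials supported in $\mathbb B$ and in its nonnegative cone. The union over $k,k',N$ is therefore meagre. ∎
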